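\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}

\title{The commutator subgroup of a knot group need not be Hopfian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Silver asked whether the commutator subgroup of a knot group is
Hopfian. We show that it is not for infinitely many hyperbolic knots
of each positive genus. We also prove that it is Hopfian for every
hyperbolic knot whose Alexander polynomial is not monic and has degree
twice the genus.
\end{abstract}
\maketitle

\section{Non-Hopfian commutator subgroups}

A group is \emph{Hopfian} if each of its surjective endomorphisms is
injective. Knot groups are Hopfian, being finitely generated and
residually finite. The commutator subgroup $G$ of a knot group is
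finitely generated only when the knot is fibered \cite{St1}, and
Silver asked in Kirby's list \cite[Problem 1.85]{Ki} whether it is
nevertheless always Hopfian.

Let $K\subset S^3$ be a knot of genus $g>0$, with exterior $E$, group
$\pi$ and Alexander polynomial $\Delta$, so that $G$ is the kernel of
the abelianization $\varepsilon\colon\pi\to\Z$. Let $S\subset E$ be a
Seifert surface of genus $g$ and let $X$ be $E$ cut along $S$. With a
base point on $\partial S$ we have a meridian $t$, the longitude
$\lambda=[\partial S]$, and subgroups $A=\pi_1S$ and $H=\pi_1X$ of
$G$, where $H$ contains $A$ and $tAt^{-1}$. Put $A_i=t^iAt^{-i}$ and
$H_i=t^iHt^{-i}$. All these groups contain $\lambda$, and
$$G=\cdots *_{A_{-1}}H_{-1}*_{A_0}H_0*_{A_1}H_1*_{A_2}\cdots .$$
For $-\infty\le i<j\le\infty$ we write $G_{i,j}$ for the subgroup
generated by the $H_k$ with $i\le k<j$.

Silver's question has a positive answer whenever $G$ is residually
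nilpotent. Indeed, $H_1(G)$ is torsion-free of finite rank and
$H_2(G)=0$, so by Stallings \cite{St2} the kernel of a surjective
endomorphism lies in every term of the lower central series. This
covers fibered knots, alternating knots for which the leading
coefficient of $\Delta$ is a prime power (Mayland and Murasugi
\cite{MM}), and two-bridge knots (Johnson \cite{J}). In general the
answer is negative. Following \cite{BBRW}, say that $K$
\emph{$1$--dominates} a knot $T$ if there is a map from the exterior
of $K$ to that of $T$ which restricts to a homeomorphism of the
boundaries.

\begin{theorem}\label{no}
If $K$ is not fibered and $1$--dominates a torus knot of the same
genus, then $G$ is not Hopfian. For each $g\ge1$ there are infinitely
many hyperbolic knots of genus $g$ satisfying this hypothesis.
\end{theorem}

The simplest examples are satellites. View the trefoil as a twisted
Whitehead double of the unknot, and tie the companion solid torus into
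any non-trivial knot, preserving longitudes. The resulting knot has
genus one, and it $1$--dominates the trefoil, which is its pattern
\cite{BBRW}. It is not fibered, since $X$ contains an incompressible
torus. Satellites of winding number zero were used by Boileau, Boyer,
Rolfsen and Wang \cite{BBRW} to produce $1$--dominations that preserve
genus, and by Livingston \cite{L} to disprove a conjecture of Simon on
normal generation of $G$.

To prove the first assertion, let $T$ be the torus knot, $F$ its fiber
and $\rho\colon\pi\to\pi_T$ the homomorphism induced by the
$1$--domination. It maps $G$ to $\pi_T'=\pi_1F$, and maps $\lambda$ to
$[\partial F]^{\pm1}$. Thus $\rho|A$ is induced by a map
$(S,\partial S)\to(F,\partial F)$ of degree $\pm1$, and so is onto
$\pi_1F$. Both groups are free of rank $2g$, so $\rho|A$ is an
isomorphism. We obtain a retraction
$$r=(\rho|A)^{-1}\circ\rho\colon G\to A_0 .$$

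The center of $\pi_T$ is infinite cyclic, lies in the peripheral
subgroup, and injects into the abelianization. Hence there is an
element $s=t^n\lambda^d$ with $n>0$ such that $\rho(s)$ is central. It
satisfies
$$r(sxs^{-1})=r(x),\qquad sA_ks^{-1}=A_{k+n},\qquad
sH_ks^{-1}=H_{k+n}$$
for all $x\in G$ and $k\in\Z$. Define an endomorphism $f$ of
$G=G_{-\infty,0}*_{A_0}G_{0,n}*_{A_n}G_{n,\infty}$ by
$$f(x)=\begin{cases}
x&\text{for }x\in G_{-\infty,0},\\
r(x)&\text{for }x\in G_{0,n},\\
s^{-1}xs&\text{for }x\in G_{n,\infty}.
\end{cases}$$
The first two formulas agree on $A_0$. The last two agree on $A_n$,
since both send $sas^{-1}$ to $a$ for $a\in A_0$. The image of $f$
contains every $H_k$, so $f$ is surjective.

Now $r$ maps each of $A_0$ and $A_1$ onto $A_0$. If it were injective
on $H_0$ we would have $A_0=H_0=A_1$. Then $G=A_0$ would be finitely
generated and $K$ would be fibered. So $f$ is not injective, and $G$
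is not Hopfian. The second assertion of the theorem is the following
lemma, applied to the $(2,2g+1)$ torus knot.

\begin{lemma}
A torus knot $T$ of genus $g\ge1$ is $1$--dominated by infinitely many
non-fibered hyperbolic knots of genus $g$.
\end{lemma}

\begin{proof}
We use the following case of Kawauchi's theorem on almost identical
imitations \cite{Ka}. Let $\tau$ be a system of at least two disjoint
properly embedded arcs in a $3$--ball $B$. Then there are infinitely
many arc systems $\tau^*\subset B$, with maps
$q\colon(B,\tau^*)\to(B,\tau)$, such that:
\begin{itemize}
\item $q$ maps $\partial B\cup N(\tau^*)$ homeomorphically to
  $\partial B\cup N(\tau)$, where $N$ denotes a tubular neighborhood,
  and maps the exterior of $\tau^*$ to the exterior of $\tau$;
\item the exteriors of the $\tau^*$ are pairwise non-homeomorphic
  hyperbolic manifolds with totally geodesic boundary.
\end{itemize}
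Present the fiber $F$ of $T$ as a disk with $2g$ bands. Let $B$ be the
complement of an open ball about the disk and let $\tau$ consist of
the cores of the bands. Extend $q$ over the other ball by a
homeomorphism. The resulting map $S^3\to S^3$ is a homeomorphism over
a regular neighborhood of $F$. So $S=q^{-1}(F)$ is a surface of genus
$g$ whose boundary $K$ $1$--dominates $T$, and $X$ is homeomorphic to
the exterior of $\tau^*$. Since the Alexander polynomial of $T$
divides $\Delta$, the genus of $K$ is $g$. Since $X$ is not a
handlebody, $K$ is not fibered. In particular it is not a torus knot.

Let $\Theta$ be an incompressible torus in $E$, isotoped to meet $S$
minimally. It does meet $S$, because $X$ is atoroidal, and $S$ cuts it
into incompressible annuli. As $X$ is acylindrical, each of these is
parallel to an annulus in $\partial X$. By minimality that annulus
does not lie in a copy of $S$, so it contains $X\cap\partial E$. Thus
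all curves of $\Theta\cap S$ are parallel to $\partial S$, and the
annulus nearest to $\partial E$ closes up to a boundary parallel
torus, which must be $\Theta$. Hence $K$ is hyperbolic by Thurston's
theorem.

A hyperbolic knot has only finitely many minimal genus Seifert
surfaces up to isotopy \cite{SS}. The infinitely many manifolds $X$
therefore come from infinitely many knots.
\end{proof}

\section{Hopfian commutator subgroups}

The knots of Theorem \ref{no} have the Alexander polynomial of a torus
knot, which is monic of degree $2g$. Among hyperbolic knots with
$\deg\Delta=2g$, a monic polynomial is necessary for the Hopf property
to fail.

\begin{theorem}\label{yes}
Let $K$ be a hyperbolic knot for which $\Delta$ has degree $2g$ and
leading coefficient other than $\pm1$. Then every endomorphism of $G$
that is surjective on $H_1(G;\Q)$ is injective. In particular, $G$ is
Hopfian.
\end{theorem}

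For example, it follows that $G$ is Hopfian for all prime alternating
knots. Such a knot is a torus knot or is hyperbolic \cite{Me}, has
$\deg\Delta=2g$ \cite{C}, and is fibered if $\Delta$ is monic
\cite{Mu}.

For the proof, regard $\pi$ as a lattice acting on $\HH^3$ and put
$V=H_1(G;\Q)$. We will use three standard facts.
\begin{enumerate}
\item\label{hom} Since $\deg\Delta=2g$, the Seifert form of $S$ is
  non-singular over $\Q$. So for $i\le k\le j$ the inclusions
  $A_k\subset G_{i,j}\subset G$ induce isomorphisms on $H_1(-;\Q)$.
  The eigenvalues of $t$ on $V$ are the roots of $\Delta$. They are
  closed under inversion and, as $\Delta(1)=\pm1$ and $\Delta$ is not
  monic, they are not all algebraic integers. We fix a non-archimedean
  absolute value on $\overline\Q$ for which $t$ and $t^{-1}$ have
  spectral radius $\kappa>1$.
\item\label{sub} The abelian subgroups of $G$ are cyclic, and its
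  parabolic elements are the conjugates of the non-zero powers of
  $\lambda$. If $P\subset\pi$ is finitely generated, non-abelian and
  of infinite index, then a compact core of $\HH^3/P$ has negative
  Euler characteristic. Hence $b_1(P)\ge2$, and the kernel of any
  non-zero homomorphism $P\to\Z$ has infinite first Betti number.
\item\label{noeth} If $W$ is finitely generated and $R\subset W$, there
  is a finite $R_0\subset R$ such that every homomorphism $W\to\pi$
  killing $R_0$ kills $R$. This is the Hilbert basis theorem, since
  $\pi$ is linear.
\end{enumerate}

Let $f$ be an endomorphism of $G$ inducing an automorphism $f_*$ of
$V$, and put $f_i(x)=f(t^ixt^{-i})$. Each group $f_i(A)$ spans $V$, so
it is non-abelian. We first show:
\begin{itemize}
\item[$(*)$] If $i<j$ and the homomorphisms $f_i|A$ and $f_j|A$ are
  conjugate in $\pi$, then $f|G_{i,j}$ is conjugation by an isometry
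  of $\HH^3$ that normalizes $G$.
\end{itemize}

Suppose that $f_j(a)=\gamma f_i(a)\gamma^{-1}$ for $a\in A$, and put
$n=j-i$. On $V$ we have $f_*t^nf_*^{-1}=t^{\varepsilon(\gamma)}$, and
comparing spectral radii gives $\varepsilon(\gamma)=\pm n$. The group
$\Gamma=\varepsilon^{-1}(n\Z)$ is the HNN extension of $G_{i,j}$ in
which $t^n$ conjugates $A_i$ to $A_j$. So $f|G_{i,j}$ and
$t^n\mapsto\gamma$ define an endomorphism $\varphi$ of $\Gamma$, with
$\varepsilon\varphi=\pm\varepsilon$. The kernel of $\varepsilon$ on
$\varphi(\Gamma)$ is $\varphi(G)$, which has finite first Betti
number. By \eqref{sub}, $\varphi(\Gamma)$ has finite index.

Such an endomorphism is known to be an automorphism (see
\cite{Hi,BGHM}), and we recall why. By \eqref{noeth} the kernels of
the powers of $\varphi$ stabilize. So $\varphi$ is injective on a
finite index subgroup $\varphi^k(\Gamma)$, and hence on the
torsion-free group $\Gamma$. By Mostow--Prasad rigidity $\varphi$ is
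conjugation by an isometry, and $\varphi(\Gamma)=\Gamma$ by volume.
Then $\varphi(G)=G$, which proves $(*)$.

Lemma \ref{finite} below says that the homomorphisms $f_i|A$ lie in
finitely many conjugacy classes. So for some $i$ we can apply $(*)$
with infinitely many $j$. The resulting isometries are determined by
$f|A_i$ up to the centralizer of $A_i$ in
$\operatorname{Isom}(\HH^3)$, which has order at most two. Thus a
single isometry normalizing $G$ induces $f$ on $G_{i,\infty}$. The
same holds at the other end. After composing $f$ with an automorphism
of $G$, we may therefore assume that, for some $b>0$, $f$ is the
identity on $G_{-\infty,-b}$ and is conjugation on $G_{b,\infty}$ by
an isometry $u$ normalizing $G$. Both subgroups contain $\lambda$ and
span $V$, so $u$ commutes with $\lambda$ and acts trivially on $V$.

The normalizer of $G$ in $\operatorname{Isom}(\HH^3)$ is discrete, so
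it contains $\pi$ with finite index. An element of it that commutes
with $\lambda$ thus has a positive power in $\langle t,\lambda\rangle$.
If the element also acts trivially on $V$, this power lies in
$\langle\lambda\rangle$, because $t$ has infinite order on $V$. This
applies to both $u$ and $[u,t]$. On a horosphere preserved by $t$ and
$\lambda$, the isometry $u$ is either a translation or has as linear
part the reflection fixing the direction of $\lambda$. In the second
case $[u,t]$ would be a non-zero translation perpendicular to
$\lambda$, which we have just excluded. So $u$ commutes with $t$, and
$u^p=\lambda^d$ for some $p>0$ and some $d$.

Choose $e\ge0$ with $uH_0u^{-1}\subset G_{-e,\infty}$. Since $u$
commutes with $t$, we have $uG_{k,\infty}u^{-1}\subset G_{k-e,\infty}$
for all $k$. Hence the iterate $f^p$ is conjugation by $\lambda^d$ on
$G_{b+pe,\infty}$, and it is the identity on $G_{-\infty,-b}$. For
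every $j\ge b+pe$ the homomorphisms $(f^p)_{-j}|A$ and $(f^p)_j|A$ are
therefore conjugate, by $\lambda^dt^{2j}$. Applying $(*)$ to $f^p$, we
see that $f^p$ is injective on $G_{-j,j}$ for all large $j$. So $f$ is
injective, and it remains to prove the lemma.

\begin{lemma}\label{finite}
The homomorphisms $f_i|A$, $i\in\Z$, lie in finitely many
$\pi$--conjugacy classes.
\end{lemma}

\begin{proof}
We combine Thurston's compactness argument for surface subgroups
\cite[Section 8.8]{T} with limit actions on $\mathbb R$--trees, as
used by Sela \cite{Se} for the Hopf property of hyperbolic groups. By
a \emph{curve} we mean an essential non-peripheral simple closed curve
in $S$, or an element of $A$ representing one.

\smallskip
\emph{Step 1. Each $f_i|A$ is injective and sends curves to loxodromic
elements.}

Since $H_2(G;\Q)=0$, Stallings' theorem \cite{St2} shows that any
homomorphism $A\to G$ which is an isomorphism on $H_1(-;\Q)$ is an
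isomorphism on all successive lower central quotients tensored with
$\Q$. As $A$ is free, $f_i|A$ is injective. It also follows that
$([G,G]/[G,[G,G]])\otimes\Q=\bigwedge^2V$, and that $\lambda$
represents a bivector of rank $2g$.

Suppose that $\alpha$ is a curve and $f_i(\alpha)$ is parabolic, so
conjugate to $\lambda^k$ with $k\ne0$. Then $\alpha$ is null-homologous
in $S$, and bounds a subsurface of genus $g'<g$. So $f_i(\alpha)$
represents a bivector of rank $2g'$, which is a contradiction.

\smallskip
\emph{Step 2. There is $N>0$ such that, for all $i$ and all curves
$\alpha,\beta$, no $G$--conjugate of $f_i(\alpha)$ commutes with a
$G$--conjugate of $f_{i+N}(\beta)$.}

By Step 1, $f_i|A$ is induced by a pleated surface in $\HH^3/G$ that
maps $\alpha$ to its closed geodesic \cite{T}. The element
$f_i(\lambda)=f(\lambda)$ is independent of $i$. The surface has a
cusp if this element is parabolic, and otherwise has geodesic boundary
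of fixed length. Again by Step 1, every curve on the surface is at
least as long as the shortest closed geodesic of $\HH^3/\pi$. So these
hyperbolic surfaces lie in a compact subset of moduli space. Since
simple closed geodesics avoid a standard neighborhood of the cusp,
there is a constant $D$, independent of $i$ and $\alpha$, such that at
each point of the geodesic $\alpha$ the surface group is generated by
loops of length at most $D$.

Suppose that conjugates of $f_i(\alpha)$ and $f_{i+N}(\beta)$ commute,
and let $x$ lie on their common axis. Then suitable $G$--conjugates of
$f_i(A)$ and $f_{i+N}(A)$ are generated by elements moving $x$ by at
most $D$. These groups are non-abelian, so $x$ cannot lie deep in the
cusp. That is, $x\in\gamma Q$ for some $\gamma\in\pi$, where
$Q\subset\HH^3$ is a compact set depending only on $D$. Only finitely
many elements of $G$ move some point of $Q$ by at most $D$. So, if
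$\Lambda$ is the image of $A$ in $V$, the pair of lattices
$$t^{-\varepsilon(\gamma)}f_*t^i(\Lambda),\qquad
t^{-\varepsilon(\gamma)}f_*t^i(t^N\Lambda)$$
belongs to a finite set independent of $i$, $N$, $\alpha$ and $\beta$.
Hence $m\,t^N\Lambda\subset\Lambda$ for a fixed integer $m>0$. The
eigenvalues of $m\,t^N$ are then algebraic integers, so
$|m|\,\kappa^N\le1$ in the absolute value of \eqref{hom}. This fails
for large $N$.

\smallskip
\emph{Step 3. If the lemma fails, a limit quotient of $G_{0,N}$
splits.}

Suppose that the $f_{i_k}|A$, $k=1,2,\dots$, are pairwise
non-conjugate. Put $W=G_{0,N}$ and $h_k=f_{i_k}|W$. Pass to a
subsequence so that each element of $W$ is killed either by almost all
$h_k$ or by only finitely many, and let $L$ be the quotient of $W$ by
the elements of the first kind. By \eqref{noeth} we may assume that
every $h_k$ factors through $L$. Thus $L$ is a limit group over $\pi$.
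It inherits two properties from $\pi$: it is torsion-free, and any
subgroup with a non-trivial abelian normal subgroup is abelian. As
$\pi$ is torsion-free and hyperbolic relative to $\Z^2$, the abelian
subgroups of $L$ are finitely generated, by Groves \cite{Gr}.

Fix a finite generating set of $W$, and let $d_k$ be the infimum over
$x\in\HH^3$ of the largest displacement of $x$ by the image of a
generator under $h_k$. Then $d_k\to\infty$. Otherwise, as $h_k(W)$ is
non-abelian, we could conjugate almost minimizing points into a fixed
compact set, and infinitely many $h_k$ would be conjugate. Rescaling by
$d_k$ and passing to a limit, as in Bestvina \cite{B} and Paulin
\cite{P}, gives a minimal action of $L$ on an $\mathbb R$--tree $Y$,
with no global fixed point and with abelian arc stabilizers. Since
$h_k(\lambda)$ is constant, $\lambda$ fixes a point of $Y$.

Point stabilizers in $L$ are closed under taking roots. Indeed, if
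$\delta$ is the length of the shortest closed geodesic of $\HH^3/\pi$,
the formula for displacement in terms of distance from the axis gives
$$\sinh\tfrac12d(x,\gamma x)\le
\coth(\delta/2)\,\sinh\tfrac12d(x,\gamma^nx)$$
for all loxodromic $\gamma\in\pi$, $x\in\HH^3$ and $n\ge1$. The same
inequality is clear for parabolic $\gamma$.

It follows that ascending chains of arc stabilizers terminate, and
that no arc stabilizer properly contains a conjugate of itself, since
the two have equal rank and are closed under roots. Arc stabilizers
are also finitely generated. Under these hypotheses Guirardel's
structure theorem \cite[Main Theorem and its relative version, Theorem
5.1]{Gu} gives two possibilities. Either $L$ splits over the pointwise
stabilizer of an arc or of an infinite tripod, with $\lambda$
elliptic, or $Y$ is a graph of actions whose vertex actions are
simplicial, axial (a line with dense orbits), or of Seifert type
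(modulo the kernel, dual to an arational measured foliation on a
compact $2$--orbifold).

In every case we obtain a non-trivial splitting of $L$ as an amalgam
or HNN extension over an abelian group $C$, with $\lambda$ elliptic,
such that
\begin{itemize}
\item[$(**)$] if it is an amalgam $L_1*_CL_2$, then neither $L_j$ is
  an abelian group with $L_j/C$ torsion.
\end{itemize}
For a splitting over an arc or tripod stabilizer, $(**)$ holds because
$C$ is closed under roots. This includes the case that all vertex
actions are simplicial, where we collapse all but one orbit of edges
of $Y$. If some vertex action is on a line with dense orbits, its
group is abelian and acts by translations. A homomorphism from it onto
$\Z$ that kills the kernel of the action then gives an HNN splitting.
In the remaining case some vertex action is of Seifert type with
non-abelian group. Its kernel is abelian and normal, hence trivial, so
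the orbifold is a surface. As it carries an arational foliation, the
surface contains an essential non-peripheral two-sided simple closed
curve bounding no M\"obius band. Cutting along this gives an HNN
splitting or an amalgam of two non-abelian groups. In the last two
cases the point stabilizers of the vertex action are elliptic in the
splitting, so it extends to $L$ with $\lambda$ elliptic.

\smallskip
\emph{Step 4. The splitting contradicts Step 2.}

We claim that neither $A_0$ nor $A_N$ fixes a point of the
Bass--Serre tree. Suppose that the image of one of them is conjugate
into a vertex group $L_1$. By \eqref{hom} this image spans
$H_1(L;\Q)$. So the splitting is an amalgam $L_1*_CL_2$, and
$H_1(C;\Q)\to H_1(L_2;\Q)$ is onto. The group $L_2$ is finitely
generated, since $L$ and $C$ are. Now $h_k(C)$ is an abelian subgroup
of $G$, hence cyclic, so $b_1(h_k(L_2))\le1$. By \eqref{sub},
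$h_k(L_2)$ is abelian for every $k$. Thus $L_2$ is abelian and $L_2/C$
is torsion, contrary to $(**)$.

When a surface group acts on a simplicial tree without inversions,
with elliptic boundary and no global fixed point, the usual
transversality argument gives a curve that fixes an edge. So there are
curves $\alpha$ and $\beta$ such that the images of $\alpha\in A_0$
and $t^N\beta t^{-N}\in A_N$ are both conjugate into $C$ in $L$.
Applying $h_k$, we find commuting $G$--conjugates of $f_{i_k}(\alpha)$
and $f_{i_k+N}(\beta)$. This contradicts Step 2.
\end{proof}

The two theorems do not classify the knots for which $G$ is Hopfian.
The commutator subgroup for a connected sum is the free product of
those for the summands, so any knot with a summand as in Theorem
\ref{no} is again a counterexample. In particular, hyperbolicity
cannot be dropped from Theorem \ref{yes}. We do not know whether there
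is a hyperbolic counterexample with $\deg\Delta<2g$, or one whose
Alexander polynomial has a root that is not a root of unity.

\end{document}
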